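\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{{\theta^\star}}
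\newcommand{\p}{\mathrm{p}}
\newcommand{\drv}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Dob}{Dob}
\DeclareMathOperator{\artanh}{artanh}

\title{A sharp threshold for the asymptotic normality of the maximum likelihood estimator for Hidden Markov Models indexed by trees of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum likelihood estimator (MLE) in a hidden Markov model indexed by a large tree of arbitrary shape, with at most $b$ children per vertex. The hidden state space is general, the transition density lies between two positive constants $\sigma^-$ and $\sigma^+$, and $\rho=1-\sigma^-/\sigma^+$ is the mixing rate. Weibel proved asymptotic normality on complete binary trees for $\rho<1/2$. We prove it along every sequence of trees for $\rho\le 2/(1+\sqrt b)$. This bound is optimal: above it, there are regular models whose MLE converges at the usual rate but has no Gaussian limit point. No condition on $\rho$ is needed if the model is observable, or if the trees are complete. Even on complete trees, $2/(1+\sqrt b)$ is the exact threshold for the locally uniform convergence of the observed information.
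\end{abstract}

\section{Introduction}

A hidden Markov tree (HMT) attaches two random variables to each vertex $u$ of a rooted tree. The hidden state $X_u$ is drawn from a kernel $Q_\theta$ applied to the state of the parent, independently for different children. The observation $Y_u$ is drawn from a kernel $G_\theta$ applied to $X_u$. Along a single lineage this is an ordinary hidden Markov model (HMM). The parameter $\theta$ has to be estimated from one realization of $Y$ on one large tree. Trees met in applications, such as parse trees or cell lineages, are seldom complete. We ask on which trees, and at which mixing rates, the maximum likelihood estimator (MLE) is asymptotically normal.

\subsection{Literature review}

The asymptotic theory of the MLE for HMMs was built in \cite{BP,Leroux,BRR,JP,DMR}. On a general state space, its usual hypothesis is a two-sided bound on the transition density,
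\begin{equation}\label{eq:bounds}
0<\sigma^-\le q_\theta(z,z')\le\sigma^+<\infty .
\end{equation}
The value of the mixing rate $\rho=1-\sigma^-/\sigma^+$ plays no role in that theory.

HMTs go back to \cite{CNB}. The work closest to ours is that of Weibel \cite{W}, who treats complete binary trees under \eqref{eq:bounds}. He proves strong consistency, and a central limit theorem for the score when $\rho<1/\sqrt2$. When $\rho<1/2$, he proves the locally uniform convergence of the observed information and the asymptotic normality of the MLE. In \cite[Remark~1.5]{W} he asks what becomes of the last three statements for larger $\rho$. For trees of arbitrary shape, a law of large numbers is given in \cite{W2}.

There are reasons to expect a threshold. On the $b$-ary tree, additive functionals of a Markov chain change behavior when the second eigenvalue crosses the Kesten--Stigum bound $b^{-1/2}$, see \cite{KS,BD}. The susceptibility of the Ising model on a finite Cayley tree diverges at the same point \cite{HT,MZ}. An\'e, Ho and Roch \cite{AHR} found a related transition in the rate of convergence of the MLE for the mean of an Ornstein--Uhlenbeck process observed at the leaves of a tree. In their model that estimator is exactly Gaussian.

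\subsection{New contribution}

Fix $b\ge2$. Let $(T_n)$ be any sequence of finite rooted trees with at most $b$ children per vertex, whose sizes $N_n$ tend to infinity. We call it \emph{nested} if $T_n\subsetneq T_{n+1}$ for all $n$. The data have law $\P_{\ts,\zeta}$, where $\ts\in\Theta\subset\R^d$ is the true parameter and $\zeta$ is the unknown law of the root state. As in \cite{W}, $\ell_{n,x}$ is the log-likelihood of the observations on $T_n$ given that the root state is $x$, and $\hat\theta_{n,x}$ is a measurable maximizer of $\ell_{n,x}$ on $\Theta$. We write $I_n$ for the Fisher information on $T_n$, see \eqref{eq:defI}. \emph{All the results hold for every $x$ and every $\zeta$}, so they cover the stationary and the non-stationary case.

The assumptions are listed in Section~\ref{sec:assump}. Assumptions~\ref{A1} and~\ref{A2} are \eqref{eq:bounds} and the regularity conditions that are standard for HMMs. They require half as many moments as \cite{W}. Assumptions~\ref{A3} and~\ref{A4} are identifiability and non-singularity of the information.

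\begin{theo}[Consistency of the MLE]\label{th:cons}
Under Assumptions~\ref{A1} and~\ref{A3}, $\hat\theta_{n,x}\to\ts$ in $\P_{\ts,\zeta}$-probability. If the trees are nested, the convergence is almost sure.
\end{theo}

The critical mixing rate is
\[
\rho_b=\frac{2}{1+\sqrt b},\qquad\text{so that}\quad \rho_2=2\sqrt2-2\approx0.828 .
\]
Let $\Dob(P)=\sup_{z,z',A}|P(z,A)-P(z',A)|$ be the Dobrushin coefficient of a kernel $P$. Following van Handel \cite{vH}, we say that the model is \emph{observable} if, in the ordinary HMM with kernels $(Q_\ts,G_\ts)$, distinct initial laws give distinct laws to the observation sequence. We only require this for initial laws that have a density with respect to the dominating measure. A model with finitely many states and linearly independent emission laws, for instance distinct Gaussian laws, is observable.

\begin{theo}[Asymptotic normality of the MLE]\label{th:main}
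Suppose that Assumptions~\ref{A1}--\ref{A4} hold, together with one of the following conditions:
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item $\rho\le\rho_b$, or more generally $\Dob(Q_\ts^k)=O(b^{-k/2})$ as $k\to\infty$;
\item the model is observable;
\item $T_n$ is the complete $b$-ary tree of height $n$.
\end{enumerate}
Then, under $\P_{\ts,\zeta}$,
\[
I_n^{1/2}(\hat\theta_{n,x}-\ts)\xrightarrow{(d)}\cN(0,\mathrm{Id})
\qquad\text{and}\qquad
\frac{\nabla^2\ell_{n,x}(\hat\theta_{n,x})+I_n}{N_n}\to0\ \text{ in probability}.
\]
Under \textup{(H3)}, the matrix $I_n/N_n$ converges to a limit $\mathcal I(\ts)$.
\end{theo}

The second limit shows that confidence regions built from the observed information at the MLE are asymptotically valid. The next theorem shows that the bound in (H1) cannot be improved.

\begin{theo}[Non-Gaussian fluctuations above the threshold]\label{th:sharp}
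Let $\rho_0\in(\rho_b,1)$. There are a model with $d=1$ and $\rho\le\rho_0$, and a sequence of trees with at most $b$ children per vertex, which satisfy Assumptions~\ref{A1}--\ref{A4} and have the following property. For all $x$ and $\zeta$, the sequence $\sqrt{N_n}\,(\hat\theta_{n,x}-\ts)$ is tight under $\P_{\ts,\zeta}$, and none of its limit points in distribution is Gaussian.
\end{theo}

This includes $\zeta=\delta_x$, for which the likelihood is exact. Thus asymptotic normality holds for all trees and all regular models with mixing rate at most $\rho$ \emph{if and only if} $\rho\le\rho_b$. On complete trees the threshold does not affect the MLE, but it does affect the observed information.

\begin{theo}[Convergence of the normalized observed information]\label{th:hess}
For $\delta>0$, put $H_n(\delta)=\sup_{|\theta-\ts|\le\delta}N_n^{-1}\|\nabla^2\ell_{n,x}(\theta)+I_n\|$.
\begin{enumerate}[label=\textup{(\roman*)}]
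\item If Assumptions~\ref{A1} and~\ref{A2} hold, $\rho<\rho_b$ and the trees are nested, then $\P_{\ts,\zeta}$-almost surely $\lim_{\delta\to0}\limsup_nH_n(\delta)=0$.
\item For every $\rho\in[\rho_b,1)$, there is a two-state model with mixing rate $\rho$ which satisfies Assumptions~\ref{A1}--\ref{A4} on complete $b$-ary trees, and for which $H_n(\delta)\to\infty$ for every small $\delta>0$.
\end{enumerate}
\end{theo}

\begin{remark}[On the questions raised in \cite{W}]
On complete binary trees, the central limit theorems for the score (Theorem~\ref{th:score} below) and for the MLE hold for every $\rho<1$. The locally uniform convergence of the observed information holds for all models exactly when $\rho<2\sqrt2-2$. This answers the three questions of \cite[Remark~1.5]{W}. We keep the bound \eqref{eq:bounds}, and we do not treat unbounded degrees.
\end{remark}

\begin{remark}[On checking the assumptions]
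Assumptions~\ref{A3} and~\ref{A4} involve the trees. By Propositions~\ref{pr:id} and~\ref{pr:ns}, in Theorem~\ref{th:main} it is enough to check their analogues for the ordinary HMM. So if a regular HMM is identifiable, observable and has non-singular information, then its MLE is asymptotically normal on every sequence of trees of bounded degree, whatever the mixing rate.
\end{remark}

\begin{remark}[On the method]
By Theorem~\ref{th:hess}, the classical proof through a uniform law of large numbers for the Hessian cannot work for $\rho\ge\rho_b$. As in the theory of information loss of Le Cam and Yang \cite{LY}, we view the likelihood ratio as a conditional expectation of the likelihood ratio of a richer experiment. In our case a sparse set of hidden states is revealed, which cuts the tree into small blocks. The main estimate, Proposition~\ref{pr:reveal}, says that this barely changes the score. To prove it, we cancel the slow modes of the hidden chain with functions of the observations, and then use the hole-filling iteration from elliptic regularity theory \cite{Widman}.
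\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:def} contains the notations, the assumptions and three lemmas, which are proved in Appendix~\ref{app}. Theorem~\ref{th:cons} is proved in Section~\ref{sec:cons}, Theorems~\ref{th:main} and~\ref{th:hess} in Section~\ref{sec:an}, and Theorem~\ref{th:sharp} in Section~\ref{sec:sharp}.

\section{Definition of the model and notations}\label{sec:def}

\subsection{Notations for trees}

Let $\TT=\bigcup_{n\ge0}\{1,\dots,b\}^n$, with root $\partial$. We write $|u|$ for the height of $u$, $\p(u)$ for its parent, $u\wedge v$ for the last common ancestor and $\dist$ for the graph distance. Let $\TT_m=\{u:|u|\le m\}$. A \emph{tree} is a finite set $T\subset\TT$ which contains $\partial$ and is stable under $\p$. We put $T^*=T\setminus\{\partial\}$. The set of descendants of $u$ in $T$, including $u$, is $T(u)$, and $T(u,m)$ consists of those within distance $m$ of $u$. We usually drop the index $n$ and write $T=T_n$ and $N=N_n$.

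A \emph{skeleton} is a set $C\subset T$ which contains $\partial$ and is stable under $\wedge$. Each $v\in T^*$ with $\p(v)\in C$ defines a \emph{block}
\[
B=\{u\in T(v):\text{ the last strict ancestor of $u$ in $C$ is $\p(v)$}\}.
\]
We call $v$ the \emph{entry} of $B$, and $a_B=\p(v)$ its \emph{top}. The blocks partition $T^*$, and there are at most $b|C|$ of them. By stability under $\wedge$, a block contains at most one vertex of $C$. This vertex, if there is one, is the \emph{exit} of the block, and it has no child in the block. Let $C^+=\{u\in T:\dist(u,C)\le1\}$.

\begin{lemma}[Skeletons]\label{le:skel}
For every $k\ge1$, every tree has a skeleton $C$ with $|C|\le2N/k+1$ whose blocks have at most $k$ vertices. We call it a $k$-skeleton. If $C$ is any skeleton, then $C^+$ is a skeleton and $|C^+|\le(b+2)|C|$.
\end{lemma}

\begin{proof}
As long as some vertex has at least $k$ remaining descendants, select a deepest such vertex and delete its descendants. At most $N/k$ vertices are selected, and removing them from $T$ leaves components with fewer than $k$ vertices. Closing under $\wedge$ at most doubles their number. Adding the root gives a $k$-skeleton.

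Now let $u,u'\in C^+$, neither being an ancestor of the other. Take $c,c'\in C$ within distance one of $u$ and $u'$ respectively. Then $u\wedge u'$ is one of $c$, $c'$, $c\wedge c'$, so it belongs to $C$. The bound on $|C^+|$ is clear.
\end{proof}

\subsection{Basic assumptions and the log-likelihood}\label{sec:assump}

The hidden and observed state spaces $\cX$ and $\cY$ are metric spaces. The kernel $Q_\theta$ has a jointly measurable density $q_\theta$ with respect to a probability measure $\lambda$. The kernel $G_\theta$ has a jointly measurable density $g_\theta$ with respect to a $\sigma$-finite measure $\mu$. We denote by $\P_{\theta,\zeta}$ the law of the HMT on $\TT$ with $X_\partial\sim\zeta$. Let $\bar\mu=\lambda G_\ts$. Under \eqref{eq:bounds}, $\bar\mu$ is comparable to the stationary law of one observation. Derivatives are taken in $\theta$.

\begin{assumption}[Regularity]\label{A1}
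The set $\Theta$ is compact, $q_\theta$ and $g_\theta$ are continuous in $\theta$, and \eqref{eq:bounds} holds. The density $g_\theta(z,y)$ is positive and uniformly bounded. There is a function $F\ge1$ in $L^1(\bar\mu)$ such that $|\log\int g_\theta(z,y)\lambda(\drv z)|\le F(y)$ for all $\theta$ and $y$.
\end{assumption}

\begin{assumption}[Regularity of the derivatives]\label{A2}
On an open ball $\cO\subset\Theta$ centered at $\ts$, the densities $q_\theta$ and $g_\theta$ are $C^2$ in $\theta$, and $\nabla\log q_\theta$ and $\nabla^2\log q_\theta$ are uniformly bounded. The function $F$ can be chosen so that, for all $\theta\in\cO$ and all $z,z',y$,
\[
\bigl|\nabla\log[q_\theta(z,z')g_\theta(z',y)]\bigr|^2+\bigl\|\nabla^2\log[q_\theta(z,z')g_\theta(z',y)]\bigr\|\le F(y).
\]
For $\lambda$-almost every $z$, the function $\sup_{\cO}(|\nabla g_\theta(z,\cdot)|+\|\nabla^2g_\theta(z,\cdot)\|)$ is $\mu$-integrable.
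\end{assumption}

Fix $x\in\cX$. We write $\P_\theta=\P_{\theta,\delta_x}$, $\P=\P_\ts$, $Q=Q_\ts$, $\bY=(Y_u)_{u\in T^*}$ and $F_u=F(Y_u)$. Then $\ell_{n,x}(\theta)=\log g_\theta(x,Y_\partial)+L(\theta)$, where
\[
L(\theta)=\log\int\prod_{u\in T^*}q_\theta(x_{\p(u)},x_u)\,g_\theta(x_u,Y_u)\,\lambda(\drv x_u),\qquad x_\partial=x .
\]
The root term does not depend on $n$, and it is as smooth in $\theta$ as $g_\theta$. The score and the Fisher information are
\begin{equation}\label{eq:defI}
S=\nabla L(\ts),\qquad I=I_n=\E[SS^t].
\end{equation}

\begin{assumption}[Identifiability]\label{A3}
For all $\theta\ne\ts$, $\liminf_nN^{-1}\E[L(\ts)-L(\theta)]>0$.
\end{assumption}

\begin{assumption}[Non-singularity]\label{A4}
The smallest eigenvalue of $I_n/N_n$ has a positive lower limit.
\end{assumption}

In the setting of \cite{W}, these two assumptions say that the contrast function has a unique maximum and that $\mathcal I(\ts)$ is invertible.

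We may assume $\sigma^-<\sigma^+$. Put
\[
\kappa=\frac{\sigma^+}{\sigma^-},\qquad\tau=\frac{\kappa-1}{\kappa+1}=\frac{\rho}{2-\rho},\qquad\text{so that}\quad\rho\le\rho_b\iff b\tau^2\le1 .
\]
The law of $(X_u,Y_u)_{u\ne\partial}$ under $\P_{\ts,\zeta}$ has a density with values in $[\kappa^{-b},\kappa^b]$ with respect to its law under $\P$. All the quantities below are computed with $x$ in place of $X_\partial$. Hence tightness, convergence in probability and almost sure convergence pass from $\P$ to $\P_{\ts,\zeta}$ and back.

The letter $K$ denotes constants which depend only on the model and on $b$, and which may change from line to line.

\subsection{Mixing bounds and ergodic theorems}

Assumption~\ref{A1} is in force from now on. The first lemma is a form of Birkhoff's contraction bound \cite{Birkhoff}. It shows that $\rho\le\rho_b$ implies the general form of (H1).

\begin{lemma}[Contraction]\label{le:dob}
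We have $\Dob(Q_\theta)\le\tau$. Under $\P_\theta$, conditionally on $\bY$ and on any set of hidden states, the process $X$ along any self-avoiding path of $T$ is a Markov chain whose kernels have Dobrushin coefficient at most $\tau$.
\end{lemma}

\begin{lemma}[Sums of centered local terms]\label{le:azuma}
For $u\in T$, let $\xi_u$ be a function of $(X_v,Y_v)_{v\in T(u,m)}$ with $\E_\theta[\xi_u\mid X_u]=0$ and $|\xi_u|\le c_u$. Then, for all $s\in\R$,
\[
\E_\theta\exp\Bigl(s\sum_u\xi_u\Bigr)\le\exp\Bigl(\frac{m+1}2\,s^2\sum_uc_u^2\Bigr).
\]
\end{lemma}

We say that a sequence of events holds \emph{typically} if its $\P$-probability tends to one and if, when the trees are nested, it holds almost surely for all large $n$.

\begin{lemma}[Ergodic theorem]\label{le:lln}
Let $\eps>0$, $m\ge1$ and $M<\infty$. For each $n$ and each $u\in T_n$, let $f_u$ be a function of $(X_v,Y_v)_{v\in T(u,m)}$. Let $\cA_n=\{|\sum_u(f_u-\E f_u)|>\eps N\}$.
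\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0\le f\in L^1(\bar\mu)$, then typically $\sum_{u\in T^*}f(Y_u)\le(\sigma^+\bar\mu(f)+\eps)N$.
\item If $|f_u|\le M$, then $\P(\cA_n)\le e^{-cN}$ for some $c>0$ and all large $n$. The same holds with $\P_\theta,\E_\theta$ in place of $\P,\E$.
\item If $|f_u|\le M\sum_{v\in T(u,m)\setminus\{u\}}F_v$, then for some $c>0$, typically $\cA_n$ fails and $\P(\cA_n\mid\bY)\le e^{-cN}$.
\end{enumerate}
\end{lemma}

We apply this lemma to sums over the blocks of a $k$-skeleton, by grouping the blocks that have the same top. For fixed $k$ the blocks have finitely many shapes, and the law of $X_{a_B}$ is either $\delta_x$ or bounded by $\sigma^+\lambda$. For this reason, our applications of dominated convergence to a single block are uniform in the block and in $n$.

\section{Strong consistency of the MLE}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{th:cons}]
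Fix $\theta\neq\ts$, and let $8\eps>0$ be smaller than the lower limit in Assumption~\ref{A3}. Take a $k$-skeleton $C$, with $k$ so large that $b|C|\log\kappa\le\eps N$ for large $n$. Let $\bar L_B(\theta')$ be the log-density of $Y_B$ under the parameter $\theta'$ when the state at the entry of $B$ has law $\lambda$. Replacing the transition density by $1$ on the edge above each entry gives
\[
\sup_\Theta\Bigl|L-\sum_B\bar L_B\Bigr|\le\eps N .
\]
Each $\bar L_B$ is continuous, and $|\bar L_B|\le\sum_{u\in B}(F_u+\log\kappa)$. So $\theta$ has a neighborhood $V$ such that $\E\sup_V\bar L_B\le\E\bar L_B(\theta)+\eps$ for all blocks. By Lemma~\ref{le:lln}(iii), typically
\[
\sup_VL\le\E L(\theta)+4\eps N\qquad\text{and}\qquad L(\ts)\ge\E L(\ts)-3\eps N .
\]
Hence typically $\sup_VL\le L(\ts)-\eps N$. Finitely many such sets $V$ cover the complement of any open neighborhood of $\ts$, and the root term is bounded on $\Theta$. The theorem follows.
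\end{proof}

\begin{prop}[Identifiability from one lineage]\label{pr:id}
Suppose that, in the stationary ordinary HMM, no $\theta\ne\ts$ gives the observations the same law as $\ts$. Then Assumption~\ref{A3} holds for every sequence of trees.
\end{prop}

\begin{proof}
Choose $l\ge1$ and a bounded function $w$ on $\cY^{l+1}$ whose stationary means under $\theta$ and $\ts$ differ. For $|u|>l$, put $w_u=w(Y_{\p^l(u)},\dots,Y_u)$. Boundedly many vertices lie below any given height, so the expectation of $N^{-1}\sum_uw_u$ under either parameter tends to the corresponding stationary mean. Lemma~\ref{le:lln}(ii) then gives $\bY$-measurable events $A_n$ with $\P(A_n)\to1$ and $\P_\theta(A_n)\le e^{-cN}$. By the data processing inequality, $\E[L(\ts)-L(\theta)]\ge cN\,\P(A_n)-\log2$.
\end{proof}

\section{Asymptotic normality of the MLE}\label{sec:an}

In this section, Assumptions~\ref{A1} and~\ref{A2} and one of (H1)--(H3) are in force.

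\subsection{Decomposition of the score into blocks}

For $u\in T^*$, let $\phi_u(\theta)=\nabla\log[q_\theta(X_{\p(u)},X_u)g_\theta(X_u,Y_u)]$. We omit the argument when it is $\ts$. Differentiating the total mass gives, for every $z$,
\begin{equation}\label{eq:bartlett}
\E[\phi_u\mid X_{\p(u)}=z]=0,\qquad\E[\nabla\phi_u+\phi_u\phi_u^t\mid X_{\p(u)}=z]=0 .
\end{equation}
Put $\Phi_A=\sum_{u\in A}\phi_u$ and $\Phi=\Phi_{T^*}$. The $\phi_u$ are orthogonal, so $\E|\Phi|^2\le KN$.

Let $C$ be a skeleton. The log-density of $(\bY,X_{C\setminus\{\partial\}})$ is $L_C=\sum_BL_B$, where
\[
L_B(\theta)=\log\int\prod_{u\in B}q_\theta(x_{\p(u)},x_u)\,g_\theta(x_u,Y_u)\prod_{u\in B\setminus C}\lambda(\drv x_u),\qquad x_u=X_u\text{ for }u\in C .
\]
Given $(\bY,X_C)$, the hidden states in different blocks are independent. Put $S_B=\nabla L_B(\ts)$, $S_C=\sum_BS_B$ and $I_C=\E[S_CS_C^t]$. Differentiation under the integral gives the identities of Fisher and Louis:
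\begin{gather}
S_B=\E[\Phi_B\mid\bY,X_C],\qquad S_C=\E[\Phi\mid\bY,X_C],\qquad S=\E[\Phi\mid\bY],\label{eq:fisher}\\
\nabla^2L(\theta)=\E_\theta[\nabla^2L_C(\theta)\mid\bY]+\Var_\theta(\nabla L_C(\theta)\mid\bY).\label{eq:louis}
\end{gather}
In particular $I_C-I=\E[(S_C-S)(S_C-S)^t]$.

We always order the blocks by increasing height of their top. The law of the variables in $B$, given those in the earlier blocks, then depends only on $X_{a_B}$. By \eqref{eq:bartlett}, $\E[S_B\mid X_{a_B}=z]=0$ for all $z$. So the $S_B$ are martingale differences, and $I_C=\sum_B\E[S_BS_B^t]$. The analogue of \eqref{eq:louis} within a block, together with \eqref{eq:bartlett}, gives
\begin{equation}\label{eq:blockhess}
\E\nabla^2L_B(\ts)=-\E[S_BS_B^t],\qquad\sup_{\cO}\|\nabla^2L_B\|\le(|B|+1)\sum_{u\in B}F_u .
\end{equation}

\subsubsection{Cancellation of the slow modes}

A sum $\sum_uh_u(X_u)$ may have a variance much larger than $\sum_u\|h_u\|_\infty^2$. We show that, for the functions $h_u$ that we need, the excess can be cancelled by a function of $\bY$.

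Let $t_m$ be the path with $m+1$ vertices under (H2), and let $t_m=\TT_m$ under (H1) and (H3). For a tree $t$ and a bounded measurable $\psi$ on $\cY^t$, put $\hat\psi(z)=\E_{\ts,\delta_z}[\psi(Y_t)]$. The functions $\hat\psi$ obtained with $t=t_m$ form a linear space $\cV_m$, which increases with $m$. Let $\cV$ be the closure of $\bigcup_m\cV_m$ in $L^2(\lambda)$. Then
\begin{equation}\label{eq:V}
1\in\cV,\qquad Q\cV\subset\cV,\qquad\hat\psi\in\cV\ \text{ for every tree $t$ and every bounded $\psi$}.
\end{equation}
This is immediate when $t_m=\TT_m$. Under (H2) we have $\cV=L^2(\lambda)$. Indeed, if $f\neq0$ were orthogonal to $\cV$, then $f^+\lambda$ and $f^-\lambda$ would have equal mass, and after normalization they would give the same law to the observation sequence.

\begin{lemma}[Cancellation]\label{le:cancel}
There are $m$ and $K$, independent of the tree, with the following property. Let $(h_u)_{u\in T}$ be bounded functions in $\cV$. There exist a constant $c_0$ and, for $u\in T^*$, functions $\psi_u$ of $Y_{T(u,m)}$, such that $Z=\sum_uh_u(X_u)-\sum_u\psi_u-c_0$ satisfies
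\[
\E e^{sZ}\le\exp\Bigl(Ks^2\sum_u\|h_u\|_\infty^2\Bigr)\quad(s\in\R),
\qquad\text{and}\qquad
\sum_u\|\psi_u\|_\infty\le K\sum_u\|h_u\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\|f\|_\circ=\|f-\lambda(f)\|_{L^2(\lambda)}$. Then $\osc(Qf)\le2\sigma^+\|f\|_\circ$. Under (H1), put $[f]=\sup_{k\ge0}b^{k/2}\|Q^kf\|_\circ$ and $c=b^{-1/2}$. In the other two cases, put $[f]=\|f\|_\circ$ and $c=2\sigma^+$. In all cases the seminorm $[\cdot]$ is equivalent to $\|\cdot\|_\circ$, and $[Qf]\le c[f]$.

The operator $Q$ is Hilbert--Schmidt on $L^2(\lambda)$. So the set $\{Q(f-\lambda(f)):f\in\cV,\ [f]\le1\}$ is relatively compact in $\cV$, and it has arbitrarily fine finite nets in $\bigcup_m\cV_m$. Hence there are $m\ge1$ and $K$ such that each $f\in\cV$ admits a function $\psi$ on $\cY^{t_m}$ with
\begin{equation}\label{eq:net}
\|\psi\|_\infty\le K[f],\qquad[Qf-\hat\psi]\le(2b)^{-1/2}[f].
\end{equation}

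Call $u$ \emph{good} if $T(u)$ contains a copy of $t_m$ rooted at $u$. We define bounded functions $r_u\in\cV$ for $u\in T^*$, from the leaves upwards, by
\[
f_u=\sum_{v:\,\p(v)=u}r_v,\qquad r_u=h_u+Qf_u-\hat\psi_u .
\]
If $u$ is good, $\psi_u$ is given by \eqref{eq:net} for $f=f_u$, and is evaluated on the observations of the copy of $t_m$. Otherwise $\psi_u=0$. Let $c_u=(2b)^{-1/2}$ if $u$ is good, and $c_u=c$ otherwise. Then $[r_u]\le[h_u]+c_u\sum_{\p(v)=u}[r_v]$.

Let $M$ be the matrix $M_{uv}=c_u\ind\{\p(v)=u\}$. The rows of $M^j$ have disjoint supports. Therefore
\[
\|M^j\|_{\ell^1\to\ell^1}^2\le\|M^j\|_{\ell^2\to\ell^2}^2=\max_u\sum_{w:\,\p^j(w)=u}\ \prod_{i=1}^jc_{\p^i(w)}^2 .
\]
Under (H1), take $j=m$. The sum is at most $1/2$ if $u$ is good. If $u$ is not good, the sum has fewer than $b^m$ terms, so it is at most $1-b^{-m}$. Under (H2) and (H3), the vertex $\p^i(w)$ is good whenever $i\ge m$. The sum is then at most $(bc^2)^m2^{m-j}$, which is less than $1$ for large $j$. In all cases $\sum_jM^j$ is bounded on $\ell^1$ and on $\ell^2$, uniformly in the tree. Thus
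\begin{equation}\label{eq:rbound}
\sum_u[r_u]^p\le K\sum_u\|h_u\|_\infty^p\qquad(p=1,2).
\end{equation}

Since $X_\partial=x$ is deterministic, telescoping gives, for a suitable $c_0$,
\[
Z=\sum_{u\in T^*}\bigl(r_u(X_u)-Qr_u(X_{\p(u)})\bigr)+\sum_{u\in T^*}\bigl(\hat\psi_u(X_u)-\psi_u\bigr).
\]
The terms of the first sum are centered given $X_{\p(u)}$, and those of the second sum are centered given $X_u$. Moreover $\osc(r_u)+\|\psi_u\|_\infty\le2\|h_u\|_\infty+K\sum_{\p(v)=u}[r_v]$. Lemma~\ref{le:azuma} and \eqref{eq:rbound} give the result.
\end{proof}

\subsubsection{Revealing a sparse skeleton}

\begin{prop}[Stability of the score]\label{pr:reveal}
There are $K$ and $\gamma>0$ such that every skeleton satisfies
\begin{equation}\label{eq:L2}
\E|S_C-S|^2\le KN\,(|C|/N)^\gamma .
\end{equation}
Moreover, for each $\eps\in(0,1)$ there is $\eta>0$ such that, if $|C|\le\eta N$, then with probability at least $1-\eps$,
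\begin{equation}\label{eq:exp}
\E\Bigl[\exp\Bigl(\frac{|S_C-S|^2}{\eps N}\Bigr)\Bigm|\bY\Bigr]\le1+\eps .
\end{equation}
\end{prop}

\begin{proof}
Put $a(C)=\E|S_C-S|^2$. By \eqref{eq:fisher}, $a(C)\le KN$ and $\E|S_{C^+}-S_C|^2=a(C^+)-a(C)$.

\medskip\noindent\textbf{Step 1: Influence of the boundary of a block.}
Let $B$ have entry $v$ and exit $w$. If there is no exit, the terms involving $w$ are omitted. Besides $Y_B$, the score $S_B=S_B(z)$ depends only on $z=(X_{a_B},X_w)$. Let $\nu_z$ be the conditional law of $X_{B\setminus C}$ given $\bY$ and $z$. It depends on $z$ only through the factors $q_\ts(X_{a_B},x_v)$ and $q_\ts(x_{\p(w)},X_w)$. This has two consequences. First, $\nu_z\le\kappa^4\nu_{z'}$ for all $z,z'$. Second, since $v,\p(w)\in C^+$, the variable
\[
f=\E[\Phi_{B\setminus\{v,w\}}\mid\bY,X_{C^+}]
\]
is a function of $Y_B$ and $X_{B\setminus C}$ which does not involve $z$.

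Let $V(z)=\nu_z(|f-\nu_zf|^2)$, $A_B=\sqrt{F_v}+\sqrt{F_w}$ and $z_0=(x,x)$. We have $|S_B(z)-\nu_zf|\le A_B$. By the Cauchy--Schwarz inequality, for all $z$,
\begin{equation}\label{eq:OB}
|S_B(z)-S_B(z_0)|\le O_B:=\kappa^2V(z_0)^{1/2}+2A_B .
\end{equation}
The envelope $O_B$ is a function of $Y_B$. Also $V(z_0)\le\kappa^4V(z)$ for all $z$.

Put $S_B^+=\E[\Phi_B\mid\bY,X_{C^+}]$. At the true value of $z$, we have $|f-\nu_zf|\le|S_B^+-S_B|+2A_B$. The variables $S_B^+-S_B$ are centered and independent given $(\bY,X_C)$, and their sum is $S_{C^+}-S_C$. Therefore
\begin{equation}\label{eq:step1}
\Omega:=\sum_B\E O_B^2\le K\bigl(a(C^+)-a(C)+|C|\bigr).
\end{equation}

\noindent\textbf{Step 2: Approximation by a function of the observations.}
Let $h_B(\cdot)=\E[S_B-S_B(z_0)\mid X_{a_B}=\cdot\,]$. Since $S_B$ is conditionally centered, $h_B=-\E[S_B(z_0)\mid X_{a_B}=\cdot\,]$. The variable $S_B(z_0)$ is a function of $Y_B$ bounded by $\sum_{u\in B}F_u$. By truncation and \eqref{eq:V}, the coordinates of $h_B$ belong to $\cV$. Changing the top state changes the law of $Y_B$ by a factor at most $\kappa$, so
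\begin{equation}\label{eq:hB}
\|h_B\|_\infty^2\le\sup_{z'}\E[O_B^2\mid X_{a_B}=z']\le\kappa\,\E O_B^2 .
\end{equation}
The variables $\xi_B=S_B-S_B(z_0)-h_B(X_{a_B})$ are martingale differences. Apply Lemma~\ref{le:cancel} to each coordinate of the functions $h_u=\sum_{B:\,a_B=u}h_B$, and let $Z$ be the resulting vector. Put $\cE=\sum_B\xi_B+Z$. Then $S_C-\cE$ is $\bY$-measurable. Hence
\begin{equation}\label{eq:step2}
S_C-S=\cE-\E[\cE\mid\bY],\qquad a(C)\le\E|\cE|^2\le K\Omega .
\end{equation}

\noindent\textbf{Step 3: Hole filling.}
By \eqref{eq:step1} and \eqref{eq:step2}, $a(C)\le K(a(C^+)-a(C)+|C|)$. Adding $Ka(C)$ to both sides gives
\[
a(C)\le\vartheta\,\bigl(a(C^+)+|C|\bigr),\qquad\vartheta=\frac{K}{K+1}<1 .
\]
This holds for every skeleton. Iterating, we get $a(C)\le K\vartheta^jN+(b+2)^j|C|$ for all $j\ge0$. Take the largest $j$ with $(b+2)^j\le(N/|C|)^{1/2}$. This proves \eqref{eq:L2}, for some $\gamma\le1/2$. By \eqref{eq:step1}, we also have $\Omega\le KN(|C|/N)^\gamma$.

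\medskip\noindent\textbf{Step 4: Exponential moments.}
For all real $y$ we have $e^{y-y^2}\le1+y+y^2$. With \eqref{eq:hB}, this gives, for each coordinate $i$ and each $s\in\R$,
\[
\E\exp\sum_B\bigl(s\xi_{B,i}-s^2\xi_{B,i}^2\bigr)\le e^{\kappa s^2\Omega}.
\]
The $\bY$-measurable event $A=\{\sum_BO_B^2\le2\Omega/\eps\}$ has probability at least $1-\eps/2$. On $A$ we have $\sum_B\xi_{B,i}^2\le K\Omega/\eps$, by \eqref{eq:OB} and \eqref{eq:hB}. Using Lemma~\ref{le:cancel} and the Cauchy--Schwarz inequality, we get $\E[\ind_Ae^{s\cE_i}]\le e^{Ks^2\Omega/\eps}$ for all $s$. Integrating over a Gaussian $s$ and using H\"older's inequality over the coordinates gives
\[
\E\bigl[\ind_A\exp\bigl(\eps|\cE|^2/(K\Omega)\bigr)\bigr]\le2 .
\]
By Markov's inequality, $\E[\exp(\eps|\cE|^2/(K\Omega))\mid\bY]\le4/\eps$ with probability at least $1-\eps$.

By \eqref{eq:step2} and Jensen's inequality, the left side of \eqref{eq:exp} is at most $\E[\exp(4|\cE|^2/(\eps N))\mid\bY]$. On the event just obtained, this is at most $(4/\eps)^p$ with $p=4K\Omega/(\eps^2N)$, provided that $p\le1$. By Step~3, $p\to0$ as $|C|/N\to0$.
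\end{proof}

\subsection{Asymptotic normality of the score}

\begin{theo}[Asymptotic normality of the normalized score]\label{th:score}
For all $\zeta$ and all $a\in\R^d$,
\[
\E_{\ts,\zeta}\exp\bigl(ia^tS/\sqrt N\bigr)-\exp\bigl(-a^tIa/(2N)\bigr)\longrightarrow0 .
\]
Under \textup{(H3)}, $I_n/N_n$ converges.
\end{theo}

\begin{proof}
By \eqref{eq:L2}, it is enough to prove the first claim for $(S_C,I_C)$ in place of $(S,I)$, where $C$ is a $k$-skeleton and $k$ is fixed. We may pass to a subsequence along which $I_C/N$ converges. The blocks whose top is the root number at most $b$, so they can be discarded. The other $S_B$ are martingale differences under $\P_{\ts,\zeta}$.

Since $|S_B|^2\le k\sum_{u\in B}F_u$, these squares are uniformly integrable, and $\max_B|S_B|/\sqrt N\to0$ in $L^2$. By Lemma~\ref{le:lln}(iii), $N^{-1}(\sum_BS_BS_B^t-I_C)\to0$ in probability. We conclude with McLeish's theorem \cite{McLeish}: if a martingale difference array satisfies $\max_i|\xi_{ni}|\to0$ in $L^2$ and $\sum_i\xi_{ni}^2\to v$ in probability, with $v$ constant, then $\sum_i\xi_{ni}$ converges in law to $\cN(0,v)$.

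Under (H3), take $C=\TT_{n-m}$ with $m$ fixed. The blocks contained in $C$ contribute $O(b^{-m}N)$ to $I_C$. The other $b^{n-m+1}$ blocks have the same shape, and the law $Q^{n-m}(x,\cdot)$ of their top state converges in total variation. By \eqref{eq:L2}, $I_n/N_n$ is within $O(b^{-\gamma m})$ of a convergent sequence. As $m$ is arbitrary, it converges.
\end{proof}

\subsection{Quadratic expansion of the log-likelihood}

\begin{lemma}[Hessian with a revealed skeleton]\label{le:hessC}
Fix $k$ and $\eps>0$, and let $C$ be a $k$-skeleton. There are $\delta,c>0$ such that the event
\[
\cA=\Bigl\{\sup_{|\theta-\ts|\le\delta}\|\nabla^2L_C(\theta)+I_C\|>\eps N\Bigr\}
\]
typically satisfies $\sup_{|\theta-\ts|\le\delta}\P_\theta(\cA\mid\bY)\le e^{-cN}$.
\end{lemma}

\begin{proof}
Let $R_B=\sup_{|\theta-\ts|\le\delta_1}\|\nabla^2L_B(\theta)-\nabla^2L_B(\ts)\|$. By \eqref{eq:blockhess} and dominated convergence, we can choose $\delta_1$ so that $\E R_B\le\eps/3$ for all blocks. Apply Lemma~\ref{le:lln}(iii) to the $R_B$ and to the entries of the matrices $\nabla^2L_B(\ts)$. This gives $c>0$ such that typically $\P(\cA\mid\bY)\le e^{-2cN}$, for every choice of $\delta\le\delta_1$.

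For $|\theta-\ts|\le\delta$, the density of $\P_\theta(X_{T^*}\in\cdot\mid\bY)$ with respect to $\P(X_{T^*}\in\cdot\mid\bY)$ is at most $\exp(2\delta\sum_uF_u)$. Typically this is at most $e^{K\delta N}$. It remains to take $\delta\le c/K$.
\end{proof}

On $\cA$ we only use crude bounds: $|S|$, $|\nabla L_C|$ and $\|\nabla^2L_C\|$ are at most $(k+1)\sum_uF_u$, which is typically $O(N)$. So $\cA$ typically contributes $o(1)$ to the conditional moments in \eqref{eq:louis}, uniformly in $|\theta-\ts|\le\delta$.

The next expansion holds on a fixed neighborhood of $\ts$. It therefore gives both the rate of convergence and local asymptotic normality.

\begin{prop}[Quadratic expansion]\label{pr:quad}
For each $\eps\in(0,1)$ there is $\delta>0$ such that, for large $n$, the following holds with probability at least $1-2\eps$. For all $|t|\le\delta$,
\begin{align}
\bigl|L(\ts+t)-L(\ts)-t^tS+\tfrac12t^tIt\bigr|&\le2\eps\,(1+N|t|^2),\label{eq:quad}\\
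\|\nabla^2L(\ts+t)+I\|&\le K\eps N\exp(4\eps N|t|^2).\label{eq:quadhess}
\end{align}
\end{prop}

\begin{proof}
Take a $k$-skeleton with $k$ so large that, for large $n$, $\|I_C-I\|\le\eps N$ and \eqref{eq:exp} holds with probability at least $1-\eps$. Take $\delta$ and $\cA$ from Lemma~\ref{le:hessC}. We work on the event where \eqref{eq:exp} and the typical bounds hold. Put
\[
\theta=\ts+t,\qquad\Lambda=t^tS-\tfrac12t^tIt,\qquad U=\frac{|S_C-S|^2}{\eps N}.
\]
On $\cA^c$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|L_C(\theta)-L_C(\ts)-\Lambda|\le|t|\,|S_C-S|+\eps N|t|^2\le\tfrac12U+2\eps N|t|^2 .
\end{equation}
Bayes' formula gives
\[
e^{L(\theta)-L(\ts)}\,\P_\theta(\cA^c\mid\bY)=\E\bigl[e^{L_C(\theta)-L_C(\ts)}\ind_{\cA^c}\bigm|\bY\bigr].
\]
By \eqref{eq:exp}, $\E[e^{U/2}\mid\bY]\le1+\eps$. By the Cauchy--Schwarz inequality, it follows that $\E[e^{-U/2}\ind_{\cA^c}\mid\bY]\ge\P(\cA^c\mid\bY)^2/(1+\eps)$. The conditional probabilities of $\cA^c$ are at least $1-e^{-cN}$. This proves \eqref{eq:quad}.

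We turn to \eqref{eq:louis}. Its first term is within $2\eps N+o(1)$ of $-I$. On $\cA^c$, the gradient $\nabla L_C(\theta)$ is within $|S_C-S|+2\eps N|t|$ of the $\bY$-measurable vector $S-It$. So the second term has norm at most
\[
2\eps N\,\E_\theta[U\ind_{\cA^c}\mid\bY]+8\eps^2N^2|t|^2+o(1).
\]
By \eqref{eq:quad} and \eqref{eq:taylor}, the density of $\P_\theta(X_C\in\cdot\mid\bY)$ with respect to $\P(X_C\in\cdot\mid\bY)$ is at most $\exp(U/2+2\eps+4\eps N|t|^2)$ on $\cA^c$. Since $Ue^{U/2}\le e^U$, the bound \eqref{eq:quadhess} follows from \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\hat t=\hat\theta_{n,x}-\ts$ and $t_0=I^{-1}S$. By Theorem~\ref{th:cons}, $\hat t\to0$ in probability. By Assumption~\ref{A4}, $\sqrt N\,t_0$ is tight. With probability tending to one, $\ell_{n,x}(\ts+\hat t)\ge\ell_{n,x}(\ts+t_0)$. The root term is continuous, so \eqref{eq:quad} yields
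\[
\tfrac12(\hat t-t_0)^tI(\hat t-t_0)\le o_{\P}(1)\bigl(1+N|\hat t|^2+N|t_0|^2\bigr).
\]
By Assumption~\ref{A4}, $\sqrt N(\hat t-t_0)\to0$ in probability. Theorem~\ref{th:score} now gives the central limit theorem, and the convergence of $I_n/N_n$ under (H3). As $\sqrt N\,\hat t$ is tight, \eqref{eq:quadhess} gives the convergence of the observed information at the MLE.
\end{proof}

\subsection{Non-singularity of the Fisher information}

In the stationary ordinary HMM indexed by $\mathbb Z$, with parameter $\ts$, put
\[
s_l=\sum_{i\le l}\E[\phi_i\mid Y_0,\dots,Y_l].
\]
The series converges geometrically in $L^2$. It is Fisher's formula for the score of $l+1$ consecutive observations. By \cite[Theorem~3]{Douc}, the information of finitely many observations is non-singular for some $l$ exactly when the limiting Fisher information of the HMM is non-singular. The proof below uses only the series.

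\begin{prop}[Non-singularity from one lineage]\label{pr:ns}
Under the hypotheses of this section, if $\E[s_ls_l^t]$ is invertible for some $l$, then Assumption~\ref{A4} holds.
\end{prop}

\begin{proof}
Truncating $s_l$ gives a bounded function $w:\cY^{l+1}\to\R^d$ for which $A=\E[ws_l^t]$ is invertible. Define $w_u$ as in the proof of Proposition~\ref{pr:id}.

Let $\psi$ be a bounded function of $Y_{T(a,m)}$, with $a\in T^*$ and $m$ fixed. By \eqref{eq:bartlett}, $\E[\psi\phi_v]=0$ unless $v\in T(a,m)$ or $v$ is an ancestor of $a$. For an ancestor, $|\E[\psi\phi_v]|\le K\|\psi\|_\infty\tau^{\dist(v,a)}$. Hence $|\E[\psi\Phi]|\le K\|\psi\|_\infty$. In the same way only the ancestors of $u$, including $u$, contribute to $\E[w_u\Phi^t]$. By dominated convergence, this matrix tends to $A$ as $|u|\to\infty$.

Fix $j>l$. Up to an additive constant, $\E[w_u\mid X_{\p^j(u)}=\cdot\,]$ is a function $f_j$ with coordinates in $\cV$ and with $\|f_j\|_\infty\le K\tau^j$. For $a\in T^*$ put $h_a=\#\{u\in T:\p^j(u)=a\}\,f_j$, and put $h_\partial=0$. Take the $\psi_a$ given by Lemma~\ref{le:cancel}, and let $V=\sum_{|u|>j}w_u-\sum_a\psi_a$.

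Apply Lemma~\ref{le:azuma} to the terms $w_u-\E[w_u\mid X_{\p^j(u)}]$, and Lemma~\ref{le:cancel} to the rest. This gives $\|\Var V\|\le K_jN$, with $K_j$ independent of $n$. Also $\sum_a\|\psi_a\|_\infty\le K\tau^jN$. Since $V$ is $\bY$-measurable, $\E[VS^t]=\E[V\Phi^t]$, and so
\[
\limsup_n\|N^{-1}\E[VS^t]-A\|\le K\tau^j .
\]
Choose $j$ large. Then there is $c>0$ such that, for large $n$ and all unit vectors $e$, we have $c^2N^2\le|\E[VS^t]e|^2\le K_jN\,e^tIe$.
\end{proof}

\subsection{Law of large numbers for the normalized observed information}

\begin{proof}[Proof of Theorem~\ref{th:hess}(i)]
Here $b\tau^2<1$, so (H1) holds. Let $C$ be a $k$-skeleton and $\theta\in\cO$. Put $\bar\phi_u=\E_\theta[\phi_u(\theta)\mid\bY,X_C]$, so that $\nabla L_C(\theta)=\sum_u\bar\phi_u$.

By Lemma~\ref{le:dob}, the covariance of $\phi_u(\theta)$ and $\phi_v(\theta)$, given $\bY$ or given $(\bY,X_C)$, has norm at most $K\sqrt{F_uF_v}\,\tau^{\dist(u,v)}$. By the law of total covariance, the same bound holds for $\Cov_\theta(\bar\phi_u,\bar\phi_v\mid\bY)$. Next, $\bar\phi_u$ depends on at most two hidden states. Changing them one at a time and using Lemma~\ref{le:dob}, we see that its oscillation in $X_C$ is at most $K\sqrt{F_u}\,\tau^{\dist(u,C)}$. Write $\tau=\tau_1\tau_2$ with $b\tau_1^2<1$ and $\tau_2<1$. The two bounds together give
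\[
\|\Cov_\theta(\bar\phi_u,\bar\phi_v\mid\bY)\|\le K\sqrt{F_uF_v}\;\tau_1^{\dist(u,v)}\,\tau_2^{\dist(u,C)}.
\]

The matrix $P_{uv}=\ind\{\p(v)=u\}$ has $\ell^2$ norm at most $\sqrt b$. The matrix $(\tau_1^{\dist(u,v)})$ is dominated entrywise by $R^tR$, where $R=\sum_j(\tau_1P)^j$. So its norm is bounded, and
\[
\sup_{\theta\in\cO}\|\Var_\theta(\nabla L_C(\theta)\mid\bY)\|\le K\Bigl(\sum_uF_u\tau_2^{2\dist(u,C)}\Bigr)^{1/2}\Bigl(\sum_uF_u\Bigr)^{1/2}.
\]
For all $M$ and $j$, the first sum is at most $\sum_uF_u\ind\{F_u>M\}+M\tau_2^{2j}N+M(b+2)^j|C|$. Given $\eps>0$, choose $M$, then $j$, then $k$ large. By Lemma~\ref{le:lln}(i), the variance term is then typically at most $\eps N$. By \eqref{eq:L2}, we may also assume $\|I_C-I\|\le\eps N$ for large $n$. Now \eqref{eq:louis} and Lemma~\ref{le:hessC} give $\delta>0$ such that almost surely $\limsup_nH_n(\delta)\le3\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hess}(ii)]
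We use the divergence of the susceptibility of the Ising model on a Cayley tree \cite{HT,MZ}. Let $\beta=\rho/(2-\rho)$, so that $b\beta^2\ge1$. Take $\cX=\{\pm1\}$, $\lambda$ uniform and $q(z,z')=1+\beta zz'$. The mixing rate is $\rho$. Let $\Theta=[-1,1]^2$ and $\ts=0$. Given $X_u$, let $Y_u=(Y_u',Y_u'')$ have law $\cN((\theta_1,\theta_1X_u+\theta_2),\mathrm{Id})$.

Assumptions~\ref{A1} and~\ref{A2} hold. The stationary mean of $Y_u$ is $\theta$, so Assumption~\ref{A3} holds by Proposition~\ref{pr:id}. The score is $\sum_{u\in T^*}(Y_u'+x\beta^{|u|}Y_u'',\,Y_u'')$, so $I_n/N_n\to\mathrm{Id}$.

Let $\Gamma$ be the covariance matrix of $(X_u)_{u\in T}$ under $\P$. When $\theta_1=0$ the observations are independent of $X$, and
\[
\frac{\partial^2\ell_{n,x}}{\partial\theta_1^2}(0,\theta_2)=-2N+\sum_{u,v}\Gamma_{uv}(Y_u''-\theta_2)(Y_v''-\theta_2).
\]
As $\Gamma$ is positive semi-definite, the average of this expression over $\theta_2=\pm\delta$ is at least $-2N+\delta^2\Var(\sum_uX_u)$. Expanding $\sum_uX_u$ on the orthogonal variables $X_v-\beta X_{\p(v)}$ gives
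\[
\Var\Bigl(\sum_{u\in\TT_n}X_u\Bigr)\ge(1-\beta^2)\sum_{k=1}^nb^k(b\beta)^{2(n-k)}\ge(1-\beta^2)\,n\,b^n .
\]
Hence $H_n(\delta)\to\infty$, whatever the observations.
\end{proof}

\section{Non-Gaussian fluctuations above the threshold}\label{sec:sharp}

We prove Theorem~\ref{th:sharp}. The hidden state contains an Ising spin which is visible only through a complete subtree of height $r$. Channels that hide information from small sets of descendants appear, for another purpose, in \cite{Mossel}. Our trees contain such subtrees only at the bottom, where a shift of $\theta$ imitates a change of the spins. Above the bottom comes a thin part, which attenuates the information about the spins. The top part is bushy, and it brings the effect of the first few spins back to the order $N^{-1/2}$.

\subsection{Definition of the model and of the trees}

Choose $\beta$ with $b^{-1/2}<\beta<\rho_0/(2-\rho_0)$. Choose $r\ge2$ so large that
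\[
b^{r-1}\beta^{2r}>1>b\beta^{2r},
\]
and put $D=b^r$. Let $\mathbb S=\R/2\pi\mathbb Z$ with its uniform probability measure. Take $\cX=\{\pm1\}\times\mathbb S^{r+1}$ with $\lambda$ uniform, and write $X_u=(s_u,\alpha_{u,0},\dots,\alpha_{u,r})$. For a small $\eta>0$, let $\chi(a)=1+2\eta\sum_{l=1}^D\cos(la)$ and
\[
q_\theta\bigl((s,\alpha),(s',\alpha')\bigr)=(1+\beta ss')\,\bigl[1+\eta\cos(D\alpha_0'-\theta)+\eta s'\sin(D\alpha_0'-\theta)\bigr]\prod_{i=1}^r\chi(\alpha_i'-\alpha_{i-1}).
\]
The observation is $Y_u=(Z_u,\omega_u)\in\R\times\mathbb S$. Given $X_u$, its coordinates are independent, $Z_u\sim\cN(\theta,1)$, and $\omega_u$ has density $1+\frac12\cos(\omega-\alpha_{u,r})$. The model is defined for all $\theta\in\R$. We take $\Theta=[-1,1]$ and $\ts=0$.

As $\eta\to0$, the coefficient $\tau$ tends to $\beta$. So $\rho\le\rho_0$ for small $\eta$. Assumptions~\ref{A1} and~\ref{A2} are clear. The $Z_u$ are independent of everything else, so Assumptions~\ref{A3} and~\ref{A4} hold for any sequence of trees.

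In the tree $T_n$, all vertices of a given generation have the same number of children. Starting from the root, these numbers are:
\begin{itemize}
\item the pattern $(1,b,\dots,b)$ of length $r$, repeated $n$ times;
\item then the pattern $(1,\dots,1,b)$ of length $r$, repeated $n'$ times;
\item then a single $1$, followed by $b$ repeated $r$ times.
\end{itemize}
Let $\GG_k$ be generation $k$, and put
\[
M_k=|\GG_k|,\qquad j=nr,\qquad H=(n+n')r+1,\qquad a_k=\beta^{2(H-k)}M_H/M_k\quad(k\le H).
\]
We take for $n'$ the least non-negative integer such that $a_0\le1$. By the choice of $r$, there are $K_0$ and $\vartheta<1$ such that
\begin{equation}\label{eq:ak}
a_0\ge1/K_0,\qquad a_k\le K_0\vartheta^k\ \ (k\le j),\qquad a_k\le K_0\vartheta^{H-k}\ \ (k\ge j),\qquad N\le K_0M_H .
\end{equation}
Here and below, $K_0$ denotes constants that depend only on $b,\beta,r$, and not on $\eta$. The root has a single child $o$. The vertices with $D$ descendants at distance $r$ are exactly those of $\GG_H$.

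\subsection{Reduction of the likelihood}

For $u\in T^*$, let $\omega^u=(\omega_v:v\in T,\ \p^r(v)=u)$. Given the spins and $X_\partial$, these vectors are independent. They are also independent of $(\omega_v)_{|v|\le r}$, whose law given $X_\partial$ involves neither $\theta$ nor the other spins.

Given $\alpha_{u,0}=a$, the vector $\omega^u$ has a density of the form $f((\omega_v-a)_v)$. The function $f$ is even, takes values in $[2^{-D},(3/2)^D]$, and has Fourier frequencies $e$ with entries in $\{-1,0,1\}$. When we integrate over $a$, only the frequencies with $\sum_ve_v\in\{0,\pm D\}$ survive. If $u\notin\GG_H$, the values $\pm D$ cannot occur, so the law of $\omega^u$ depends on neither $\theta$ nor $s_u$. If $u\in\GG_H$, the frequencies $\pm(1,\dots,1)$ have coefficient $4^{-D}\eta^{b+\dots+b^r}$. The density of $\omega^u$ given $s_u=s$ is then
\begin{equation}\label{eq:p}
p_\theta(s,\omega)=\bar p(\omega)+c\cos(\Sigma-\theta)+cs\sin(\Sigma-\theta),\qquad\Sigma=\sum_v\omega_v,
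\end{equation}
where $c=4^{-D}\eta^{1+b+\dots+b^r}$. The function $\bar p$ is even, is invariant under a common rotation of all coordinates, and takes values in $[2^{-D},(3/2)^D]$.

Up to a term that does not depend on $\theta$, $\ell_{n,x}$ is therefore the log-likelihood of
\[
\cD=\bigl((Z_u)_{u\in T},\,(\omega^u)_{u\in\GG_H}\bigr).
\]
This is a location model, in which $\theta$ acts by $Z_u\mapsto Z_u+\theta$ and $\omega_v\mapsto\omega_v+\theta/D$. It also has the symmetry $p_{-\theta}(-s,-\omega)=p_\theta(s,\omega)$. The first three $\theta$-derivatives of $\log p_\theta$ are bounded by $K_0c$, and we take $\eta$ so small that this bound is at most $1/4$.

For $1\le|w|\le H$, let $\Lambda_w(\theta,s)$ be the density of $(\omega^u)_{u\in\GG_H\cap T(w)}$ given $s_w=s$, evaluated at the data. Put
\[
h_w(\theta)=\frac12\log\frac{\Lambda_w(\theta,+)}{\Lambda_w(\theta,-)},\qquad m_w=\tanh h_w(0),\qquad\dot h_w=h_w'(0).
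\]

\begin{lemma}[Sensitivity of the fields]\label{le:field}
If $\eta$ is small enough, then $\dot h_w^2\le KNa_k/M_k$ for $w\in\GG_k$, and $\E\dot h_o^2\ge N/K$.
\end{lemma}

\begin{proof}
For $|w|<H$ we have $h_w=\sum_{\p(v)=w}\artanh(\beta\tanh h_v)$. Differentiating gives
\begin{equation}\label{eq:rec}
\dot h_w=\sum_{\p(v)=w}\beta\,\frac{1-m_v^2}{1-\beta^2m_v^2}\,\dot h_v ,
\end{equation}
and the fraction lies in $[1-m_v^2,1]$. For $u\in\GG_H$ we have $|m_u|+|\dot h_u|\le K_0c$. So $|\dot h_w|\le K_0c\,\beta^{H-k}M_H/M_k$, which gives the first claim.

For the second claim we may work under the law $\bar\P$ with parameter $0$ and a uniform root spin. Under $\bar\P$, $m_w$ is the posterior mean of $s_w$ given the $\omega^u$ below $w$, and its law is symmetric. We use the subadditivity of the second moment, as in \cite{BRZ,EKPS}. Suppose that two sets of observations are independent given a uniform spin, and that their posterior means $m,m'$ have symmetric laws. The joint posterior mean is $(m+m')/(1+mm')$, and $(m,m')$ has density $1+mm'$ with respect to the product of its marginals. Averaging over signs, the second moment of the joint posterior mean is the integral, under this product law, of
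\[
\frac{m^2+m'^2-2m^2m'^2}{1-m^2m'^2}\le m^2+m'^2 .
\]
Passing from a child to its parent multiplies the posterior mean by $\beta$. By induction, $\bar\E m_w^2\le K_0c^2a_k$ for $w\in\GG_k$. Now \eqref{eq:rec} and \eqref{eq:ak} give
\[
\bar\E\Bigl|\dot h_o-\beta^{H-1}\sum_{u\in\GG_H}\dot h_u\Bigr|\le K_0c^3\beta^{H-1}M_H\sum_ka_k\le K_0c^3\beta^{H-1}M_H .
\]
For $u\in\GG_H$, write $p_\pm=p_0(\pm,\cdot)$, and $\dot p_\pm$ for the $\theta$-derivatives at $0$. Using $\int\dot p_\pm=0$ and \eqref{eq:p}, we get
\[
\bar\E\dot h_u=\frac14\int(p_--p_+)\Bigl(\frac{\dot p_+}{p_+}+\frac{\dot p_-}{p_-}\Bigr)=-c^2\int\frac{\sin^2\Sigma}{\bar p}+O(c^3),
\]
with a constant that depends only on $D$. So for small $\eta$ we have $|\bar\E\dot h_o|\ge c^2\beta^{H}M_H/K_0$. Finally, $\beta^HM_H=\sqrt{a_0M_H}\ge\sqrt N/K_0$ by \eqref{eq:ak}.
\end{proof}

From now on $\eta$ is fixed.

\subsection{Local expansion of the log-likelihood}

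Consider the log-likelihood ratios between $\theta=t/\sqrt N$ and $\theta=0$ in three experiments. We write $f_n(t)$ when $\cD$ is observed, $f_n^+(t)$ when the spins of generations $1,\dots,j$ are also observed, and $f_n^{\mathrm{all}}(t)$ when all spins are observed. Each likelihood ratio is a conditional expectation of the next one. Put
\[
\Delta_n=(f_n^+)'(0),\quad J_n=\E\Delta_n^2,\quad W_n=\Delta_n-\E[\Delta_n\mid\cD],\quad\Psi_n(t)=\log\E[e^{tW_n}\mid\cD].
\]

\begin{lemma}[Local expansion]\label{le:local}
The following hold under $\P$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Almost surely $f_n$ has a unique maximizer $\hat t_n$ on $\R$, and $(\hat t_n)$ is tight. Moreover $1\le J_n\le K$, and $\sup_{|t|\le R}e^{f_n^+(t)}$ is bounded in $L^2$ for each $R$.
\item Uniformly for $t$ in compact sets,
\begin{align*}
f_n^+(t)&=t\Delta_n-\tfrac12J_nt^2+o_\P(1),\\
f_n(t)&=t(\Delta_n-W_n)-\tfrac12J_nt^2+\Psi_n(t)+o_\P(1).
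\end{align*}
\item For each $\eps>0$ there is a constant $K_\eps$ such that $0\le\Psi_n(t)\le\eps t^2+K_\eps$ for all $n$ and $t$. On the other hand, $\E W_n^2\ge1/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\bar Z=N^{-1/2}\sum_uZ_u$, and define $U$ by $(f_n^{\mathrm{all}})'(0)=\bar Z+U$. Given the spins, $\sqrt N\,U$ is a sum of at most $N$ independent centered terms bounded by $1/4$. Hence $\E e^{tU}\le e^{t^2/32}$ and $\E e^{2U^2}\le2$. By Taylor's formula,
\begin{equation}\label{eq:fall}
f_n^{\mathrm{all}}(t)\le t(\bar Z+U)-\tfrac38t^2\le t\bar Z-\tfrac14t^2+2U^2 .
\end{equation}
Therefore $f_n(t)\le t\bar Z-t^2/4+\log\E[e^{2U^2}\mid\cD]$. Since $f_n(0)=0$, maximizers exist and are tight. For fixed $\omega$, $\max_tf_n(t)$ is a convex function of $\bar Z$, and every maximizer is a subgradient. As $\bar Z$ is Gaussian and independent of $\omega$, the maximizer is almost surely unique.

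The first inequality in \eqref{eq:fall} gives the $L^2$ bound. The variable $\Delta_n$ is the sum of $\bar Z$ and an independent conditional expectation of $U$. So $1\le J_n\le K$, and the exponential moments of $\Delta_n$ are bounded uniformly in $n$.

(ii) Let $\nu=M_H/M_j$. For $w\in\GG_j$, put $l_w(y)=\log[\Lambda_w(y/\sqrt\nu,s_w)/\Lambda_w(0,s_w)]$. Then
\[
f_n^+(t)=t\bar Z-\tfrac12t^2+\sum_{w\in\GG_j}l_w\bigl(t\sqrt{\nu/N}\bigr),\qquad\frac\nu N\le\frac1{M_j}\to0 .
\]
The variable $e^{l_w(y)}$ is a conditional expectation of $e^{R_w(y)}$, where
\[
R_w(y)=\sum_{u\in\GG_H\cap T(w)}\log\frac{p_{y/\sqrt\nu}}{p_0}(s_u,\omega^u).
\]
For $|y|\le1$, $R_w$ and its first three derivatives are bounded by $A_w=1+|R_w'(0)|$, and $R_w'(0)$ is sub-Gaussian, as $U$ is. By Jensen's inequality, $e^{-l_w(y)}$ is at most the conditional expectation of $e^{A_w}$. It follows that $\sup_{|y|\le1}|l_w^{(i)}(y)|$ has uniformly bounded moments of each order, for $i\le3$.

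So the third-order Taylor remainder of $f_n^+$ is $O(M_j^{-1/2})$ in $L^1$, on compact sets. Given the spins of $\GG_j$, the $l_w''(0)$ are independent, with mean $-\E[l_w'(0)^2\mid s_w]$. By symmetry this mean does not depend on $s_w$. Chebyshev's inequality gives the expansion of $f_n^+$.

By the moment bounds in (i), $\sup_{|t|\le R}|e^{f_n^+(t)}-e^{t\Delta_n-J_nt^2/2}|\to0$ in $L^1$. Take conditional expectations given $\cD$. Since $\E[e^{t\Delta_n}\mid\cD]\ge\exp(t\E[\Delta_n\mid\cD])$ and $\E[\Delta_n\mid\cD]$ is tight, we may take logarithms. This gives the expansion of $f_n$.

(iii) For $1\le k\le j$, condition $\Delta_n$ on $\cD$ and on the spins up to generation $k$. By Fisher's identity, the result is
\[
\bar Z+N^{-1/2}\sum_{v\in\GG_k}\frac{\partial\log\Lambda_v}{\partial\theta}(0,s_v).
\]
This equals $N^{-1/2}\sum_{v\in\GG_k}s_v\dot h_v$ plus a $\cD$-measurable term. Summing the martingale increments over $k$, we get
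\[
W_n=N^{-1/2}\sum_{k=1}^j\sum_{v\in\GG_k}\dot h_v\bigl(s_v-\E[s_v\mid\cD,s_{\p(v)}]\bigr).
\]
Given $\cD$, the terms are martingale differences. By Lemma~\ref{le:field} and \eqref{eq:ak}, $N^{-1}\sum_{v\in\GG_k}\dot h_v^2\le K\vartheta^k$. The generations $k\le k_0$ contribute at most a constant $K(k_0)$ in absolute value. The Azuma--Hoeffding bound for the others gives $\Psi_n(t)\le K(k_0)|t|+K\vartheta^{k_0}t^2$. As $k_0$ is arbitrary, this proves the upper bound. Jensen's inequality gives $\Psi_n\ge0$.

Finally, $\E W_n^2\ge N^{-1}\E[\dot h_o^2\Var(s_o\mid\cD)]$. The recursion gives $|h_o|\le b\artanh\beta$, so $\Var(s_o\mid\cD)\ge1/K$. Lemma~\ref{le:field} concludes.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

With probability tending to one, $\sqrt N\,\hat\theta_{n,x}=\hat t_n$. This gives tightness. Suppose that, under $\P_{0,\zeta}$, a subsequence of $\hat t_n$ converges to a Gaussian law, possibly degenerate. Along a further subsequence, $J_n\to J\ge1$ and $(\hat t_n,\Delta_n,W_n)$ converges in law to some $(\hat t,\Delta,W)$. Put $R=\hat t-\Delta/J$.

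\medskip\noindent\textbf{Step 1: $R$ is Gaussian.}
We follow the characteristic function proof of H\'ajek's convolution theorem \cite{Hajek}. Since we have a location model, the law of $\hat t_n-t$ under $\P_{t/\sqrt N,\zeta}$ does not depend on $t$. The law of the spins does not depend on $\theta$, so $e^{f_n^+(t)}$ is the likelihood ratio of the second experiment whatever $\zeta$ is. Hence, for real $a$ and $t$,
\[
\E_{0,\zeta}\bigl[e^{f_n^+(t)+ia(\hat t_n-t)}\bigr]=\E_{0,\zeta}\bigl[e^{ia\hat t_n}\bigr].
\]
By Lemma~\ref{le:local}(i) and (ii), we may pass to the limit:
\[
\E\bigl[e^{t\Delta-Jt^2/2+ia(\hat t-t)}\bigr]=\E\bigl[e^{ia\hat t}\bigr].
\]
The left side is an entire function of $t$. Taking $t=-ia/J$ gives $\E e^{iaR}=e^{a^2/(2J)}\,\E e^{ia\hat t}$. So $R$ is Gaussian, possibly degenerate.

\medskip\noindent\textbf{Step 2: $R$ is constant.}
Let $t_n^0=(\Delta_n-W_n)/J_n$. We have $f_n(\hat t_n)\ge f_n(t_n^0)$. By Lemma~\ref{le:local}(ii) and (iii), for each $\eps>0$,
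\[
\tfrac12J_n(\hat t_n-t_n^0)^2\le\eps\hat t_n^2+K_\eps+o_\P(1).
\]
In the limit, $|R|\le|W|+\sqrt{2\eps}\,|\hat t|+\sqrt{2K_\eps}$ almost surely. Lemma~\ref{le:local}(iii) also gives $\E e^{tW}\le\kappa^be^{\eps t^2+K_\eps}$ for all $t$. Since $\eps$ is arbitrary and $\hat t$ is Gaussian, $y^{-2}\log\P(|R|>y)\to-\infty$ as $y\to\infty$. A Gaussian variable with this property is constant.

\medskip\noindent\textbf{Step 3: Contradiction.}
By Step~2, $\Delta_n-J\hat t_n$ converges in probability to a constant along the subsequence. This holds under $\P_{0,\zeta}$, hence under $\P$. So $W_n$ differs from a $\cD$-measurable variable by $o_\P(1)$. Let $W_n'$ be a copy of $W_n$ which is conditionally independent of it given $\cD$. Then $W_n-W_n'\to0$ in probability. By the bound on $\Psi_n$, the convergence also holds in $L^2$. But $\E(W_n-W_n')^2=2\E W_n^2\ge2/K$. This contradiction proves the theorem. \qed

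\appendix

\section{Proofs of the mixing bounds and of the ergodic theorem}\label{app}

\begin{proof}[Proof of Lemma~\ref{le:dob}]
The conditional law of $X_T$ is proportional to $\prod_uq_\theta(x_{\p(u)},x_u)$ times a product of finite measures, one for each vertex. These measures are Dirac masses at the conditioned vertices. Along a path, the process is therefore a Markov chain with kernels $P(z,\drv z')\propto\tilde q(z,z')\nu(\drv z')$, where $\tilde q$ is $q_\theta$ or its transpose and $\nu$ is a finite measure. The kernel $Q_\theta$ also has this form. By \eqref{eq:bounds}, the odds of any set under $P(z_1,\cdot)$ and $P(z_2,\cdot)$ differ by a factor at most $\kappa^2$. Hence its probabilities differ by at most $\tanh(\frac12\log\kappa)=\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:azuma}]
Split the vertices into $m+1$ classes according to $|u|$ modulo $m+1$. Within a class ordered by height, the terms before $\xi_u$ involve no vertex of $T(u)$. So the $\xi_u$ of a class are martingale differences. Apply the Azuma--Hoeffding bound to each class, and H\"older's inequality across the classes.
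\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:lln}]
(i) Enumerate $T_n^*$ as $u_1,u_2,\dots$, with parents before children. In the nested case, use a single enumeration for all $n$. Given the variables at the earlier vertices, the law of $Y_{u_i}$ is at most $\sigma^+\bar\mu$. Put $V_i=f(Y_{u_i})$ and $V_i'=V_i\ind\{V_i\le i\}$. The conditional mean of $V_i'$ is at most $\sigma^+\bar\mu(f)$. The numbers $\P(V_i\ne V_i')$ and $i^{-2}\E V_i'^2$ are bounded by summable sequences that do not depend on the trees, and $\E|V_i-V_i'|\to0$ uniformly in the trees. The inequalities of Markov and Chebyshev, with Kronecker's lemma, give the statement in probability. In the nested case, the almost sure statement follows from the Borel--Cantelli lemma, $L^2$ martingale convergence and Kronecker's lemma.

(ii) Choose $j$ with $2M\tau^j\le\eps/3$. The vertices with $|u|<j$ contribute a bounded amount. For the others, $|\E[f_u\mid X_{\p^j(u)}]-\E f_u|\le2M\tau^j$ by Lemma~\ref{le:dob}. It remains to apply Lemma~\ref{le:azuma} and Chernoff's bound to the variables
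\[
\xi_a=\sum_{u:\,\p^j(u)=a}\bigl(f_u-\E[f_u\mid X_a]\bigr),
\]
which are bounded by $2Mb^j$. The argument is the same under $\P_\theta$.

(iii) Let $\tilde f_u=f_u$ if $F_v\le M'$ for all $v\in T(u,m)\setminus\{u\}$, and $\tilde f_u=0$ otherwise. The $\tilde f_u$ are uniformly bounded, and
\[
\sum_u|f_u-\tilde f_u|\le R_n:=Mm|\TT_m|\sum_{v\in T^*}F_v\ind\{F_v>M'\}.
\]
For $M'$ large, $\E R_n\le\eps N/3$, and by (i) the $\bY$-measurable event $\{R_n\le\eps N/3\}$ holds typically. On this event, $\cA_n$ implies $\tilde\cA_n=\{|\sum_u(\tilde f_u-\E\tilde f_u)|>\eps N/3\}$. By (ii), $\P(\tilde\cA_n)\le e^{-2cN}$ for some $c>0$ and large $n$. By Markov's inequality, $\P(\tilde\cA_n\mid\bY)\le e^{-cN}$ outside an event of probability at most $e^{-cN}$. For nested trees the sizes $N_n$ are strictly increasing, so these probabilities are summable.
\end{proof}

\end{document}
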